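\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\title{Jeu de taquin and the monodromy of\\ Wronskians with complex roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Wr}{\mathrm{Wr}}
\newcommand{\SYT}{\mathrm{SYT}}
\newcommand{\slide}{\mathrm{slide}}
\newcommand{\Rect}{{\sqsubset\!\!\sqsupset}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
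\newcommand{\diag}{\operatorname{diag}}
\newcommand{\bfdef}[1]{\textbf{\emph{#1}}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
Purbhoo proved that jeu de taquin computes the monodromy of the Wronski map
along paths of polynomials with real roots. We extend this theorem to complex
roots $x_j+iy_j$, assuming only that the squares of the slopes
$(y_j-y_l)/(x_j-x_l)$ sum to at most an absolute constant. In particular, all
such fibres of the Wronski map are reduced. The exponent $2$ is optimal. For a
Wronskian of degree $N$, the result covers roots on any Lipschitz graph with
constant $1/(15N)$, and we show that it can fail for a Lipschitz constant of
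order $(\log N)/N$.
\end{abstract}

\section{Introduction}

\subsection{The Wronski map}

Fix integers $0<d<n$, put $N=d(n-d)$, and let $X$ be the Grassmannian of
$d$-dimensional spaces of complex polynomials of degree less than $n$. Sending
a space with basis $f_1,\dots,f_d$ to $\det\big(f_j^{(l-1)}(z)\big)$ defines the
\bfdef{Wronski map} $\Wr:X\to\CP^N$. It is finite and flat \cite{EH}, and its
degree is the number of standard Young tableaux on the $d\times(n-d)$ rectangle
$\Rect$. For points $\ba=(a_1,\dots,a_N)$ of $\CP^1$, we denote by $X(\ba)$ the
fibre over $\prod_{a_j\ne\infty}(z+a_j)$. We call the $a_j$ the roots, ignoring
the sign.

There is a version of this map for any integer $N$ and any partition
$\lambda\vdash N$ with at most $d$ parts. The \bfdef{Schubert cell}
$X^\lambda\cong\CC^N$ consists of the spaces having a basis with
$\deg f_j=\lambda_j+d-j$. The Wronskian maps it to the monic polynomials of
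degree $N$. This map is finite and flat of degree $|\SYT(\lambda)|$, and we
denote its fibres by $X^\lambda(\ba)$. When all roots are finite,
$X^\Rect(\ba)=X(\ba)$.

The following result of Mukhin, Tarasov and Varchenko \cite{MTV1,MTV2} settled
the Shapiro--Shapiro conjecture.

\begin{theorem}\label{thm:mtv}
If $a_1,\dots,a_N$ are real and distinct, then $X^\lambda(\ba)$ consists of
$|\SYT(\lambda)|$ reduced real points.
\end{theorem}

Paths of distinct real roots can therefore be lifted uniquely. Building on work
of Eremenko and Gabrielov \cite{EG}, Purbhoo \cite{Pur} labelled these fibres by
tableaux and proved that the lifts are computed by jeu de taquin.

Purbhoo's theorem has since been extended to real stable curves by Speyer
\cite{Spe}, related to the cactus group by White \cite{Whi}, and generalized to
all semisimple Lie algebras by Halacheva, Kamnitzer, Rybnikov and Weekes
\cite{HKRW}. Liao and Rybnikov \cite{LR} studied the resulting permutation
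groups. In all of these extensions the paths stay in a real locus, and the
generalizations of Theorem~\ref{thm:mtv} in \cite{LP,KP} also concern real data.
Off the real locus, \cite{Pur} treats roots of very different orders of
magnitude, and finds branch points there. Since reducedness is an open
condition, the real theory persists in some complex neighbourhood, but this
argument says nothing about the size of the neighbourhood.

In this paper we give an explicit neighbourhood, defined by one inequality whose
constant does not depend on the Grassmannian. For $a_j=x_j+iy_j$ with distinct
real parts, define the \bfdef{slopes} and the \bfdef{energy} of $\ba$ by
\[
m_{jl}:=\frac{y_j-y_l}{x_j-x_l}\,,\qquad \cE(\ba):=\sum_{j<l}m_{jl}^2\,.
\]

\begin{theorem}\label{thm:main}
Let $\lambda\vdash N$. If $\cE(\ba)\le 1/400$, then $X^\lambda(\ba)$ is reduced,
and transport along the segment from $\ba$ to $\re\ba$ identifies it with
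$X^\lambda(\re\ba)$. Under this identification, the monodromy of any path on
which $\cE\le1/400$ is that of its real part, and so is given by jeu de taquin.
\end{theorem}

The real case is the case of energy zero. The hypothesis holds whenever all
$|m_{jl}|\le 1/(15N)$, however the real parts are spaced. Our second theorem
shows that there is little room for improvement.

\begin{theorem}\label{thm:sharp}
Let $M$ be a sufficiently large odd integer, and let $\lambda$ be any partition
containing $(2M,M)$. There is a non-reduced fibre $X^\lambda(\ba)$ for which all
$|m_{jl}|\le 5(\log M)/M$.
\end{theorem}

Taking $\lambda=(2M,2M)$, we see that for $p>2$ no positive absolute bound on
$\sum|m_{jl}|^p$ implies reducedness. Thus the exponent in
Theorem~\ref{thm:main} is optimal. Also, let $\varepsilon_N$ be the supremum of
the slope bounds that guarantee reducedness for all $\lambda\vdash N$. For large
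$N$, the two theorems give
\[
\frac1{15N}\le\varepsilon_N\le\frac{21\log N}{N}\,.
\]
We do not know whether the logarithm belongs here. The constant $1/400$ has not
been optimized; it cannot be raised above $4$ (Example~\ref{ex:hook}).

\subsection{Outline of paper}

Section~\ref{sec:background} recalls how the fibres of $\Wr$ are encoded by the
Gaudin operators, and introduces the formal projectors of adiabatic theory
\cite{Nen}. In Section~\ref{sec:jdt} we state a projective form of
Theorem~\ref{thm:main}, in which roots may pass through infinity, and a form
with arbitrary Schubert conditions. All of these follow from one statement about
holomorphic discs, Theorem~\ref{thm:disc}.

Section~\ref{sec:stokes} concerns the Stokes matrices of the dynamical
Knizhnik--Zamolodchikov equation. Their relation to $R$-matrices and braid group
actions is due to Toledano Laredo and Xu \cite{TL,Xu1}, and Xu \cite{Xu2} has
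proposed a link between their WKB analysis, Gaudin eigenvectors and canonical
bases. We prove the case we need directly, and then factor the Stokes matrices
by the argument that produces the Kazhdan--Lusztig basis \cite{KL}.

In Section~\ref{sec:borel} we deduce two facts about the Borel transforms of the
formal projectors. At real points they converge in a disc of radius $\pi$. At
complex points their singularities are located by a shift operator, of the kind
introduced by Opdam \cite{Opd}.

The main argument is in Section~\ref{sec:monodromy}. There we estimate the
Legendre transform of the position of a singularity. The estimate involves only
the \emph{derivative} of the Gaudin operator along the disc, which is why the
slopes enter through their squares. A barrier argument then continues the
projectors over the whole unit disc. Section~\ref{sec:sharp} proves
Theorem~\ref{thm:sharp}.

\section{Background on Gaudin operators}\label{sec:background}

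\subsection{Fibres as joint spectra}

Assume $N\ge2$, and let $U\subset\CC^N$ be the set of points with distinct
coordinates. Let $V$ have an orthonormal basis $e_w$ indexed by the orderings
$w=(w_1,\dots,w_N)$ of $1,\dots,N$. Let $s_{jl}$ act on $V$ by exchanging the
entries in positions $j$ and $l$. This is the regular representation of the
symmetric group. The \bfdef{Gaudin operators} are the commuting operators
\[
A_j(\ba):=\sum_{l\ne j}\frac{s_{jl}}{a_j-a_l}\,,\qquad \ba\in U.
\]
We use the following form of the Bethe ansatz \cite[\S1.7]{MTV3}.

\begin{theorem}\label{thm:bethe}
There are holomorphic functions $p_1,\dots,p_N$ on the manifold
$\{(W,\ba)\mid \ba\in U,\ W\in X^\lambda(\ba)\}$ which, for each $\ba$, map the
points of $X^\lambda(\ba)$ bijectively to the joint eigenvalues of
$A_1(\ba),\dots,A_N(\ba)$ on the Specht module of shape $\lambda$.
\end{theorem}

Define
\[
\Lambda(\ba)e_w:=\Big(\sum_j w_ja_j\Big)e_w,\qquad
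\Omega:=\sum_{j<l}s_{jl},\qquad
\omega:=\sum_{j<l}s_{jl}\,d\log(a_j-a_l)=\sum_jA_j\,da_j.
\]
For every $k\in\CC$, the form $d\Lambda+k\omega$ is closed and its coefficients
commute. Hence the \bfdef{dynamical KZ equation}
\begin{equation}\label{eq:kz}
d\Psi=(d\Lambda+k\omega)\Psi
\end{equation}
is integrable on $U$ (see \cite{FMTV}). Given a holomorphic curve $\ba(t)$ in
$U$, we write $H(t)\,dt$ for the pullback of $d\Lambda+\omega$. Along a ray
$\ba=r\bx$ this gives $H=\Lambda(\bx)+\Omega/r$.

\subsection{Formal projectors}

\begin{lemma}\label{lem:formal}
Suppose $H(t)$ has simple spectrum near $t_0$, and let $P_0(t)$ be one of its
eigenprojectors. There is a unique formal series
$\hat P=\sum_{m\ge0}P_m(t)k^{-m}$ with this leading term such that
\begin{equation}\label{eq:formal}
\hat P^2=\hat P,\qquad \partial_t\hat P=k[H,\hat P].
\end{equation}
If two curves pass through the same point of $U$, and both operators $H$ have
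simple spectrum there, then they give the same $N!$ series at that point.
\end{lemma}

We call these series the \bfdef{formal projectors}.

\begin{proof}
Existence is the standard recursion of adiabatic theory \cite{Nen}, or
equivalently formal diagonalization. The coefficients are holomorphic in $t$ and
in any auxiliary parameters.

Suppose a series $Q$ satisfies $\partial_tQ=k[H,Q]$, and its leading coefficient
satisfies $Q_m=P_0Q_m+Q_mP_0$. Then $Q_m$ commutes with $H$, hence with $P_0$,
and so $Q_m=2P_0Q_m$. This forces $Q_m=0$, and therefore $Q=0$. Applying this
observation to the difference of two solutions proves uniqueness.

For the last statement, choose local coordinates $(t,t_2,\dots,t_N)$ in which
the first curve is an axis. Write $d\Lambda+\omega=H\,dt+\sum H_j\,dt_j$, and
construct $\hat P$ along all the lines parallel to this axis. By integrability
and the Leibniz rule, the observation applies to
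$Q=\partial_{t_j}\hat P-k[H_j,\hat P]$. So \eqref{eq:formal} holds along every
curve, and uniqueness finishes the proof.
\end{proof}

\section{Jeu de taquin with complex roots}\label{sec:jdt}

\subsection{Sliding}

In this subsection and the next, $N=d(n-d)$. Let $\ba\subset\RP^1$ have $N$
elements with distinct absolute values. Following \cite{Pur}, let
$\SYT(\Rect;\ba)$ be the set of fillings of $\Rect$ by the elements of $\ba$ in
which absolute values increase along rows and columns.

Such a filling can be carried along a generic path $\ba_t$ of $N$-element
subsets of $\RP^1$. Each entry stays in its box while its value changes, with
one exception. When two entries of opposite sign pass each other in absolute
value, they trade boxes if they share a row or a column. We denote the resulting
bijection by $\slide_{(\ba_t)}$. An entry that passes a block of entries of the
other sign performs a jeu de taquin slide through them.

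\begin{theorem}[{\cite[Theorem 3.5]{Pur}}]\label{thm:purbhoo}
For $\ba$ as above there is a bijection $W\mapsto T_W$ from $X(\ba)$ to
$\SYT(\Rect;\ba)$, such that $T_{W_1}=\slide_{(\ba_t)}(T_{W_0})$ for every lift
$W_t$ of a generic real path $\ba_t$, $t\in[0,1]$.
\end{theorem}

In particular, sliding depends only on the homotopy class of the path. It is
therefore defined for non-generic paths too.

\subsection{Nearly real sets}

Each $a\in\CP^1\setminus\{\pm i\}$ can be written uniquely as $\cot(x+iy)$, with
$x\in\RR/\pi\ZZ$ and $y\in\RR$. Its \bfdef{shadow} is
$a^\flat:=\cot x\in\RP^1$.

\begin{definition}
A set $\ba$ of points $a_j=\cot(x_j+iy_j)$ is \bfdef{nearly real} if their
shadows are distinct and
\[
\sum_{j<l}\frac{(y_j-y_l)^2}{\sin^2(x_j-x_l)}\le\frac1{400}\,.
\]
\end{definition}

Scaling all the $y_j$ to zero is a deformation retraction of the space of nearly
real sets onto the space of $N$-element subsets of $\RP^1$.

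\begin{theorem}\label{thm:slide}
If $\ba$ is nearly real, then $X(\ba)$ is reduced. When the shadows have
distinct absolute values, label $W\in X(\ba)$ by the tableau
$T_W\in\SYT(\Rect;\ba^\flat)$ of the point to which it retracts. Then for every
path $\ba_t$ of nearly real sets with such endpoints, and every lift $W_t$,
\[
T_{W_1}=\slide_{(\ba^\flat_t)}(T_{W_0}).
\]
\end{theorem}

Let $X_\mu(a)\subset X$ be the Schubert variety of codimension $|\mu|$ for the
flag given by order of vanishing at $-a$.

\begin{corollary}\label{cor:schubert}
Let $\mu^1,\dots,\mu^r$ be non-empty partitions inside $\Rect$ with
$\sum|\mu^j|=N$, and let $a_j=\cot(x_j+iy_j)$ have distinct shadows. If
\[
\sum_{j<l}|\mu^j|\,|\mu^l|\,\frac{(y_j-y_l)^2}{\sin^2(x_j-x_l)}<\frac1{400}\,,
\]
then $\bigcap_jX_{\mu^j}(a_j)$ is reduced. Its monodromy along any path of such
points is the monodromy along the path of shadows.
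\end{corollary}

This includes the skew shapes of \cite{Pur}, which correspond to conditions at
$0$ and $\infty$, and the general real monodromy computed in \cite{Spe}.

\subsection{Admissible discs}

\begin{definition}
An \bfdef{admissible disc} is a holomorphic map $\ba(t)$ from a neighbourhood of
$\{|t|\le5\}$ to $U$, which is real for real $t$ and satisfies
\begin{equation}\label{eq:admissible}
\sum_{j<l}\Big|\frac{d^2}{dt^2}\log\big(a_j(t)-a_l(t)\big)\Big|<\frac1{70}
\qquad\text{for }|t|\le5.
\end{equation}
\end{definition}

\begin{theorem}\label{thm:disc}
If $\ba(t)$ is an admissible disc and $\lambda\vdash N$, then
$X^\lambda(\ba(t))$ is reduced for $|t|\le1$.
\end{theorem}

No bound on the first derivatives is required. We prove this theorem, and deduce
the others from it, in Section~\ref{sec:monodromy}.

\section{Stokes matrices}\label{sec:stokes}

\subsection{Solutions along a ray}

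Call a real point $\bx\in U$ \bfdef{generic} if $\Lambda(\bx)$ has distinct
eigenvalues. On the line $\ba=\zeta\bx$, equation \eqref{eq:kz} becomes
\begin{equation}\label{eq:ray}
\frac{dY}{d\zeta}=\Big(\Lambda+\frac k\zeta\,\Omega\Big)Y,
\end{equation}
with $\Lambda=\Lambda(\bx)$. In this subsection we use only that $\Lambda$ is
real diagonal with distinct entries, and that $\Omega$ is real symmetric with
zero diagonal. The construction is classical (see \cite{Bal}), but we need
estimates that are uniform in $k$.

For small $u$, write $G(u)^{-1}(\Lambda+u\Omega)G(u)=\Lambda_u$, where $G$ is
holomorphic, $G(0)=1$, and $\Lambda_u=\Lambda+O(u^2)$ is diagonal. Let
$S(r)=r\Lambda+O(1/r)$ be the primitive of $\Lambda_{1/r}$ near $r=\infty$. It
is real for real $r$.

\begin{lemma}\label{lem:canonical}
For some $R>0$, equation \eqref{eq:ray} has a solution
\begin{equation}\label{eq:canonical}
Y_\up(\zeta,k)=G(k/\zeta)\big(1+F(\zeta,k)\big)e^{kS(\zeta/k)},\qquad
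\|F\|\le\frac{R|k|}{2\im\zeta}\,,
\end{equation}
holomorphic on $\{\im\zeta>R|k|\}$. For fixed $k$, we have
$Y_\up e^{-\zeta\Lambda}\to1$ as $\im\zeta\to\infty$, and also at both ends of
every horizontal line in this region.
\end{lemma}

\begin{proof}
The equation for $F$ is
\[
\partial_\zeta F=[\Lambda_{k/\zeta},F]+\Gamma(1+F),\qquad
\Gamma=-G^{-1}\partial_\zeta G=O(|k|/|\zeta|^2).
\]
For large $R$, the real part of the difference of two diagonal entries of
$\Lambda_{k/\zeta}$ has constant sign and is bounded away from zero. Convert the
equation for each entry of $F$ into an integral equation along a horizontal
half-line. For an off-diagonal entry, use the half-line on which the exponential
kernel decays. For a diagonal entry, use the one going to the right.

The integral of $\|\Gamma\|$ over a horizontal line is $O(|k|/\im\zeta)$. So for
large $R$ we obtain a contraction on bounded holomorphic functions, whose fixed
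point satisfies the stated bound.

The off-diagonal entries of $F$ tend to zero at both ends of a horizontal line,
and the diagonal entries do so at the right end. At the left end, a diagonal
entry tends to the integral over the line of a holomorphic function that is
$O(|\zeta|^{-2})$. Moving the line upwards shows that this integral is zero.
\end{proof}

Put $Y_\dn(\zeta,k):=\overline{Y_\up(\bar\zeta,\bar k)}$. Both solutions
continue along every path in $\zeta\ne0$, and are entire in $k$. Each is
determined by its asymptotics on its half of the imaginary axis, since
$e^{\zeta\Lambda}$ is unitary there. If $k$ is imaginary, each is unitary on its
half-axis, because the equation preserves the Hermitian form. The
\bfdef{Stokes matrices} are defined by
\[
Y_\up=Y_\dn\,C_\pm(k)\qquad\text{on }\pm\re\zeta>0.
\]

\begin{lemma}\label{lem:triangular}
With the basis ordered by the eigenvalues of $\Lambda$, the matrices $C_\pm(k)$
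are unitriangular, and $\overline{C_\pm(\bar k)}=C_\pm(k)^{-1}$.
\end{lemma}

\begin{proof}
The coefficient of \eqref{eq:ray} tends to $\Lambda$ at infinity. Transport over
a bounded vertical distance therefore shows that $Y_\up e^{-\zeta\Lambda}$ and
$Y_\dn e^{-\zeta\Lambda}$ tend to $1$ at both ends of the real axis. Hence
$e^{\zeta\Lambda}C_\pm e^{-\zeta\Lambda}\to1$ as $\zeta\to\pm\infty$, which
gives the first claim. The second holds because conjugation exchanges $Y_\up$
and $Y_\dn$.
\end{proof}

\subsection{Crossing a wall}

A \bfdef{chamber} is a connected component of $U\cap\RR^N$. From now on,
$q:=e^{\pi ik}$.

\begin{proposition}\label{prop:chambers}
For each chamber $\cC$ there is a fundamental solution $\Psi_\cC(\ba,k)$ of
\eqref{eq:kz} near $i\cC$, entire in $k$, with the following properties.
\begin{enumerate}
\item[(i)] For generic $\bx\in\cC$ and $r>0$, we have
$\Psi_\cC(ir\bx,k)=Y_\up(ir,k)$ and $\Psi_{-\cC}(-ir\bx,k)=Y_\dn(-ir,k)$.
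\item[(ii)] The continuation of $\Psi_\cC$ along a path in $U$ from $i\cC$ to
$i\cC'$ is $\Psi_{\cC'}C$, where $C$ is an invertible matrix over
$\ZZ[q,q^{-1}]$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose first that $k$ is imaginary and non-zero. Relabel so that
$\cC=\{x_1<\dots<x_N\}$, and fix $j$. We compare \eqref{eq:kz} with the model
equation
\[
d\Phi=\big(d\Lambda+k\,s_{j,j+1}\,d\log\zeta\big)\Phi,\qquad
\zeta=a_{j+1}-a_j.
\]
It splits into $2\times2$ blocks. After a scalar exponential is removed, each
block is \eqref{eq:ray} with $\Lambda=\diag(c,-c)$, $c\neq0$, and
$\Omega=\sigma:=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Let
$\Phi_\up,\Phi_\dn$ be the resulting solutions of the model equation.

In a block, $Y_\dn(\zeta)=\sigma Y_\up(-\zeta)\sigma$. So the operator
$f(\zeta)\mapsto\sigma f(e^{-\pi i}\zeta)$ on solutions has matrix $\sigma C_+$.
The Frobenius solutions at $\zeta=0$, with exponents $k$ and $-k$, are
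eigenvectors of this operator with eigenvalues $q^{-1}$ and $-q$. Taking the
trace, we find that the off-diagonal entry of the unitriangular matrix $C_+$ is
$q^{-1}-q$.

On $i\cC$, equation \eqref{eq:kz} has a unitary fundamental solution $\Psi$. Put
$I=\Psi^{-1}\Phi_\up$. Fix a real vector $\bu$ with
$u_1<\dots<u_j=u_{j+1}<\dots<u_N$, and note that
\begin{equation}\label{eq:translate}
\Phi_\up(\ba+ir\bu)=e^{ir\Lambda(\bu)}\Phi_\up(\ba).
\end{equation}
For $\bx\in\cC$, along the half-line $i(\bx+r\bu)$, $r\ge0$, we have
\[
\frac{dI}{dr}=-k\sum\frac{\Psi^{-1}s_{lm}\Phi_\up}{r+r_{lm}}\,,\qquad
r_{lm}=\frac{x_m-x_l}{u_m-u_l}\,,
\]
where the sum is over the pairs $l<m$ other than $(j,j+1)$. For these pairs,
$s_{lm}$ connects only basis vectors with different eigenvalues of
$\Lambda(\bu)$. Hence $s_{lm}=[i\Lambda(\bu),g_{lm}]$ for a constant matrix
$g_{lm}$. With $r_0=\min r_{lm}$, this gives
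\[
\Psi^{-1}s_{lm}\Phi_\up
=-\frac d{dr}\big(\Psi^{-1}g_{lm}\Phi_\up\big)+O\Big(\frac1{r+r_0}\Big).
\]
Integrating by parts, we see that $I$ has a limit as $r\to\infty$, which differs
from $I(i\bx)$ by $O(1/r_0)$.

On the translate by $ir\bu$ of any fixed compact path in $U$, the two equations
differ by $O(1/r)$, and $\Phi_\up^{\pm1}$ is bounded by \eqref{eq:translate}.
Thus
\begin{equation}\label{eq:small}
I^{-1}dI=O(1/r)\quad\text{on the translated path.}
\end{equation}
In particular, the limit does not depend on $\bx$. Normalize $\Psi$ so that the
limit is $1$, and call the result $\Psi_\cC$. When all the gaps between the
$x_l$ tend to infinity, so does $r_0$, and therefore
$\Psi_\cC(i\bx)e^{-i\Lambda(\bx)}\to1$. This shows that $\Psi_\cC$ does not
depend on $j$, and proves (i).

Now let $\cC'$ be the chamber across the wall $x_j=x_{j+1}$. Consider a path
from $i\cC$ to $i\cC'$ on which $\zeta$ makes a clockwise half-turn, while the
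imaginary parts of all other differences keep their signs. Translate it by
$ir\bu$ and let $r\to\infty$. At the start $\Psi_\cC^{-1}\Phi_\up\to1$, and at
the end $\Psi_{\cC'}^{-1}\Phi_\dn\to1$. By \eqref{eq:small}, the connection
matrix is that of the model equation, which is invertible over $\ZZ[q,q^{-1}]$.
Every path in (ii) is homotopic to a product of such half-turns and their
reverses, so (ii) follows.

For general $k$, define $\Psi_\cC$ by (i) on one generic ray. It is entire in
$k$, and all the identities persist by analytic continuation.
\end{proof}

\begin{corollary}\label{cor:factor}
Let $\bx$ be generic. There are unitriangular matrices $K_\pm(q)$ over $\ZZ[q]$,
with $K_\pm(0)=1$, such that
\[
Y_\up K_\pm(q)=Y_\dn K_\pm(q^{-1})\qquad
\text{for }\pm\re\zeta\ge0,\ \zeta\ne0.
\]
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:chambers}, each Stokes matrix is a matrix $C(q)$ over
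$\ZZ[q,q^{-1}]$. By Lemma~\ref{lem:triangular}, it is unitriangular and
$C(q)C(q^{-1})=1$. Let $c(q)$ be the non-zero diagonal of $C-1$ closest to the
main one. Then $c(q)+c(q^{-1})=0$, so $c(q)=f(q^{-1})-f(q)$ for a matrix $f$
over $q\ZZ[q]$ supported on that diagonal.

Replacing $C$ by $(1+f(q^{-1}))^{-1}C(q)(1+f(q))$ clears that diagonal and
preserves the relation $C(q)C(q^{-1})=1$. After finitely many steps we reach
$K(q^{-1})^{-1}C(q)K(q)=1$.
\end{proof}

\section{Borel transforms of the formal projectors}\label{sec:borel}

The \bfdef{Borel transform} of a formal projector is
\[
\cP(t,\xi):=\sum_{m\ge0}P_m(t)\frac{\xi^m}{m!}\,.
\]
Let $\rho(t)\in[0,\infty]$ be the least radius of convergence of these $N!$
series. We keep this notation on any disc to which all the $P_m$ continue
holomorphically, even if eigenvalues of $H$ meet there. With
$\cL(t):=[H(t),\,\cdot\,]$, equation \eqref{eq:formal} gives
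\begin{equation}\label{eq:wave}
\partial_t\cP=\cL\,\partial_\xi\cP,\qquad \cL(t)\cP(t,0)=0.
\end{equation}

\begin{lemma}\label{lem:rho}
On a disc where the $P_m$ are holomorphic and $\|\cL\|\le c$, we have
$\rho(t)\ge\rho(t_1)-c|t-t_1|$. Where $0<\rho<\infty$, the function $\log\rho$
is superharmonic.
\end{lemma}

\begin{proof}
Put $T_0=1$ and $T_{j+1}(t)=\int_{t_1}^t\cL T_j$, so that
$\|T_j\|\le(c|t-t_1|)^j/j!$. The series
$\sum_jT_j(t)\,\partial_\xi^j\cP(t_1,\xi)$ converges for
$|\xi|+c|t-t_1|<\rho(t_1)$. It solves the first equation of \eqref{eq:wave} with
the same data at $t_1$ as $\cP$, so it has the same Taylor series. This proves
the first claim, and shows that $\cP$ is jointly holomorphic where $\rho>0$.

Consequently the subharmonic functions $\frac1m\log\max\|P_m/m!\|$, with the
maximum taken over all projectors, are locally uniformly bounded above there.
Their upper limit is the continuous function $-\log\rho$, which is subharmonic
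by Fatou's lemma.
\end{proof}

\subsection{Real points}

\begin{proposition}\label{prop:real}
Let $\bx$ be a generic real point at which $\Lambda(\bx)+\Omega$ has simple
spectrum. The Borel transforms of the formal projectors at $\bx$ converge for
$|\xi|<\pi$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:formal}, we may compute along the ray $r\bx$, $r>0$. Let $E_w$
be the coordinate projector onto $e_w$. For $\pm\re k\ge0$ and $k\ne0$, put
\[
\Psi_\pm(r,k)=Y_\up(kr,k)K_\pm(q)=Y_\dn(kr,k)K_\pm(q^{-1}),\qquad
\Pi_\pm=\Psi_\pm E_w\Psi_\pm^{-1}.
\]
These are rank one idempotents satisfying $\partial_r\Pi_\pm=k[H,\Pi_\pm]$.

On the positive imaginary axis, $Y_\up(kr,k)$ is unitary and $q=e^{-\pi|k|}$. On
the negative one, $Y_\dn(kr,k)$ is unitary and $q^{-1}=e^{-\pi|k|}$. Since
$K_\pm(0)=1$, for every $r>0$ we get
\begin{equation}\label{eq:jump}
\Pi_+-\Pi_-=O(e^{-\pi|k|})\qquad\text{for }k\in i\RR,\ |k|\ge1.
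\end{equation}

We claim that for $r>2R$, each $\Pi_\pm$ is bounded on the part of its
half-plane where $|k|\ge1$. By \eqref{eq:canonical},
\begin{equation}\label{eq:sector}
Y_\up(kr,k)=G(1/r)(1+F_k)e^{kS(r)},\quad\|F_k\|\le\tfrac12,
\qquad\text{for }\tfrac\pi6\le\arg k\le\tfrac{5\pi}6,
\end{equation}
and similarly for $Y_\dn$. Since $S(r)$ is real, $e^{kS}K_\pm(q)e^{-kS}\to1$ in
a thin sector around the positive imaginary axis. So $\Pi_\pm$ is bounded there,
and likewise near the negative imaginary axis. Next, the coefficient of
\eqref{eq:ray} is bounded on the circle $|\zeta|=|k|r$, uniformly in $k$.
Transport around this circle shows that $Y_\up(kr,k)$, $Y_\dn(kr,k)$ and their
inverses are $e^{O(|k|)}$ in all directions. The remaining sectors have opening
less than $\pi$, so the claim follows from the Phragm\'en--Lindel\"of principle.

We now use a Cauchy--Heine transform (cf.\ \cite{Bal}). Let $\Pi=\Pi_\pm$ for
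$\pm\re k>0$. Let $\gamma$ consist of the unit circle and the two imaginary
half-lines $|k|\ge1$. Let $\Delta$ equal $\Pi$ on the circle, and the
appropriately signed jump of $\Pi$ on the half-lines. For $m\in\ZZ$, define
\[
P_m(r):=\frac1{2\pi i}\int_\gamma\Delta\,k^{m-1}dk
=\lim_{T\to\infty}\frac1{2\pi i}\int_{|k|=T}\Pi\,k^{m-1}dk.
\]
By \eqref{eq:jump}, $\|P_m(r)\|=O(m!\,\pi^{-m})$ as $m\to\infty$, for every
$r>0$. Moving $r$ by a small complex number $\delta$ changes $\|\Delta\|$ by a
factor $e^{O(|k\delta|)}$. Hence $P_m$ is real analytic in $r$, and
$\partial_rP_m=[H,P_{m+1}]$.

For $r>2R$, boundedness gives $P_m=0$ for $m<0$, and Cauchy's formula gives
\[
\Pi(k)=\frac1{2\pi i}\int_\gamma\frac{k\,\Delta(k')}{k'(k-k')}\,dk'
\qquad(k>1).
\]
So $\Pi$ has the asymptotic expansion $\sum_{m\ge0}P_mk^{-m}$ as $k\to+\infty$.
As $w$ varies, these series are therefore orthogonal idempotents of trace $1$.
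All these identities extend to every $r>0$ by analyticity. Near $r=1$ the series
are thus the formal projectors, and the bound on $P_m(1)$ proves the
proposition.
\end{proof}

\subsection{The shift operator}

\begin{proposition}\label{prop:shift}
There is an invertible matrix $B(\ba,k)=\sum_{m\ge0}B_m(\ba)k^{-m}$,
single-valued and holomorphic for $\ba\in U$ and $2<|k|\le\infty$, such that
along every curve
\begin{equation}\label{eq:shift}
\partial_tB=(k+2)HB-kBH.
\end{equation}
At real points of $U$, the eigenvalues of $B_0$ are positive.
\end{proposition}

\begin{proof}
For $|k|>2$, put
\[
B(\ba,k)=\Psi_\cC\big((k+2)\ba,\,k+2\big)\,\Psi_\cC(k\ba,\,k)^{-1}.
\]
The second factor is continued along any path from $i\cC$ to $k\ba$. The first
is continued along the same path, followed by the segment to $(k+2)\ba$. Since
$k$ and $k+2$ give the same $q$, Proposition~\ref{prop:chambers}(ii) shows that
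$B$ depends on neither the path nor the chamber. Equation \eqref{eq:shift}
follows from \eqref{eq:kz}.

Take $\ba=r\bx$, with $\bx$ generic and $r>2R$. As in the preceding proof,
$B^{\pm1}=e^{O(|k|)}$. Far out on the rays $\arg k=\pi/4$ and $3\pi/4$, formula
\eqref{eq:sector} gives
\begin{equation}\label{eq:Bsector}
B=G(1/r)(1+F_{k+2})\,e^{2S(r)}\,(1+F_k)^{-1}G(1/r)^{-1}.
\end{equation}
So $B^{\pm1}$ is bounded on these rays and, using $Y_\dn$, on their conjugates.
By Phragm\'en--Lindel\"of, $B^{\pm1}$ is holomorphic at $k=\infty$ for these
$\ba$. The Laurent coefficients of positive powers of $k$ in $B^{\pm1}$ are
holomorphic on $U$. They vanish far out on each generic real ray, hence on the
whole ray, and hence on all of $U$.

By Cauchy's estimate, $F_{k+2}-F_k\to0$ in \eqref{eq:Bsector}. So for $r>2R$ the
matrix $B_0(r\bx)$ has the eigenvalues of $e^{2S(r)}$, which are positive. By
\eqref{eq:shift}, $B_0$ commutes with $H$. Its eigenvalues along the whole ray
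are therefore the functions $\tr(P_0(r)B_0(r\bx))$, with $P_0(r)$ as in the
preceding proof. These functions are real analytic, nowhere zero, and positive
for large $r$, so they are positive for all $r$. By continuity and
invertibility, the same holds at non-generic real points.
\end{proof}

The first two orders of \eqref{eq:shift} are $[H,B_0]=0$ and
$\partial_tB_0=2HB_0+[H,B_1]$. Suppose $H$ has simple spectrum, and let $p$ and
$\beta$ be the eigenvalues of $H$ and $B_0$ on the image of $P_0$.
Differentiating $\beta=\tr(P_0B_0)$ gives
\begin{equation}\label{eq:beta}
\beta'=2p\beta.
\end{equation}

\begin{corollary}\label{cor:singular}
If $0<\rho(t)<\infty$, there is a number $\xi$ with $|\xi|=\rho(t)$ such that
$e^{2\xi}$ is a ratio of two eigenvalues of $B_0(\ba(t))$.
\end{corollary}

\begin{proof}
By \eqref{eq:shift}, the series $B\hat PB^{-1}$ satisfies \eqref{eq:formal} with
$k+2$ in place of $k$, and its leading term is $P_0$. By uniqueness and analytic
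continuation,
\[
\frac{\hat P(k+2)}{k+2}=\frac k{k+2}\,B(k)\,\frac{\hat P(k)}k\,B(k)^{-1}.
\]
Apply the transformation $k^{-m-1}\mapsto\xi^m/m!$. Since $B^{\pm1}$ converges
near $k=\infty$, we obtain
\[
\big(e^{-2\xi}-\mathrm{Ad}\,B_0\big)\cP(\xi)
=\int_0^\xi\mathcal K(\xi-\xi')\,\cP(\xi')\,d\xi'
\]
with an entire kernel $\mathcal K$.

Suppose the operator on the left is invertible at a point $\xi_*$ of the circle
of convergence. Split the integral at an interior point close to $\xi_*$. The
first part is entire in $\xi$. We are left with a Volterra equation of the
second kind, with holomorphic data on a small disc around $\xi_*$, and iteration
continues $\cP$ to this disc. This cannot happen at every point of the circle.
\end{proof}

\section{Monodromy and sliding}\label{sec:monodromy}

In the first three subsections we put $\alpha=1/70$, and fix an admissible disc
with the following two additional properties.
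\begin{enumerate}
\item[(I)] $\|H'(t)\|\le\alpha$ for $|t|\le5$.
\item[(II)] $H(0)$, $\Lambda(\ba(0))$ and $\Lambda(\ba(0))+\Omega$ have simple
spectrum.
\end{enumerate}
The conditions in (II) then hold at all but finitely many $t$ with $|t|\le5$.
Since $H(t)^*=H(\bar t)$, property (I) bounds the skew-Hermitian part of $H(t)$
by $\alpha|\im t|$. Hence every eigenvalue $p$ of $H(t)$ satisfies
\begin{equation}\label{eq:imp}
|\im p|\le\alpha\,|\im t|.
\end{equation}

\subsection{The phase of the Legendre transform}

Let $\Sigma$ be the Riemann surface of the eigenvalues of $H(t)$. It is a finite
branched cover of a neighbourhood of $\{|t|\le5\}$, possibly disconnected. Both
$p$ and $\beta$ are locally bounded, hence holomorphic on $\Sigma$. Moreover
$\beta$ has no zeros, and is positive over real $t$. So
\[
\Theta:=\im\big(tp-\tfrac12\log\beta\big)\in\RR/\pi\ZZ
\]
is well defined on $\Sigma$ and vanishes over the real axis. The next estimate
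holds regardless of the number and position of the branch points.

\begin{lemma}\label{lem:phase}
Over $|t|\le1$, the distance from $\Theta$ to $0$ in $\RR/\pi\ZZ$ is at most
$47\alpha|\im t|$.
\end{lemma}

\begin{proof}
We treat the upper half-plane; the lower one is symmetric. Let $\Sigma^+$ be the
part of $\Sigma$ over $\{|t|<5,\ \im t>0\}$, and put
\[
\psi(t)=\frac{150\,\alpha\,t}{25-t^2}\,,\qquad \varphi=p+\psi(t).
\]
On $\Sigma^+$ we have
\[
\im\psi=\frac{150\alpha(25+|t|^2)}{|25-t^2|^2}\,\im t\ge3\alpha\im t,
\]
so $\im\varphi>0$ by \eqref{eq:imp}. Over the real segment $\varphi$ is real,
and over $t=\pm5$ it has poles. At $t=5e^{i\theta}$, $0<\theta<\pi$, we have
$\psi=15i\alpha/\sin\theta$, so $\im\varphi\ge10\alpha$. Therefore
$\varphi|_{\Sigma^+}$ is proper over the strip $0<\im\varphi<10\alpha$, and is a
finite branched cover of it.

Take a point of $\Sigma^+$ over $t_1$, with $|t_1|\le1$. Since
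$|\psi'|\le7\alpha$ on the unit disc, at this point
$\im\varphi\le8\alpha\im t_1<10\alpha$. The vertical segment from this value of
$\varphi$ down to the real axis therefore lifts to a path in $\Sigma^+$. By
compactness, and because $\varphi$ has discrete fibres, the path has an
endpoint. This endpoint lies over the real interval $(-5,5)$, where $\Theta=0$.

By \eqref{eq:beta},
\[
d\big(tp-\tfrac12\log\beta\big)=t\,dp=t\,d\varphi-t\psi'(t)\,dt.
\]
Along the path, $|\int t\,d\varphi|\le5\cdot8\alpha\im t_1$. The function
$t\psi'$ has a primitive on $|t|<5$ that is real on the real axis. Hence
$|\im\int t\psi'dt|\le7\alpha\im t_1$. Adding the two bounds proves the lemma.
\end{proof}

\subsection{A barrier for the radius of convergence}

Call $\tau\in(0,1]$ \bfdef{good} if the formal projectors at $t=0$ continue
holomorphically to $|t|<\tau$, with $\rho>0$ there.

\begin{lemma}\label{lem:barrier}
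If $\tau$ is good, then $\rho(t)\ge\frac32(\tau-|t|)$ for $|t|<\tau$.
\end{lemma}

\begin{proof}
Suppose not. Then $\rho$ is finite and continuous by Lemma~\ref{lem:rho}, and
$\rho(t)+\frac32|t|$ attains a minimum smaller than $\frac32\tau$ at some point
$t_1$ of the open disc. By Proposition~\ref{prop:real} and continuity,
$\rho\ge\pi$ on the real axis. So $t_1$ is not real. Put $\rho_1=\rho(t_1)$, and
let $\ell$ be the real affine Taylor polynomial at $t_1$ of
\[
\log\big(\rho_1+\tfrac32|t_1|-\tfrac32|t|\big).
\]
On the circle $|t-t_1|=s$ we have $\log\rho-\ell\ge-O(s^2)$. The mean of
$\log\rho-\ell$ over this circle is at most $0$, by superharmonicity. Hence the
mean of $|\log\rho-\ell|$ is $O(s^2)$.

The eigenvalues $p_w$ of $H$ and $\beta_w$ of $B_0$ are holomorphic on
$|t|<\tau$. Consider the holomorphic functions $Z$ such that $|Z(t_1)|=\rho_1$
and $e^{2Z}=\beta_v/\beta_w$ for some $v,w$. There are finitely many. By
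Corollary~\ref{cor:singular} and continuity, at each $t$ near $t_1$ we have
$\rho(t)=|Z(t)|$ for one of them.

If no $\log|Z|$ had Taylor polynomial $\ell$, then $|\log\rho-\ell|$ would be at
least a constant multiple of $s$ on a fixed range of angles. This contradicts
the bound on its mean. So some $\log|Z|$ has Taylor polynomial $\ell$, which
means that
\[
\frac{tZ'}{Z}=-\frac{3|t|}{2\rho_1}\qquad\text{at }t=t_1.
\]
For the rest of the proof everything is evaluated at $t_1$. We have
\[
|Z'|=\tfrac32,\qquad
tZ'-Z=\Big(1+\frac{2\rho_1}{3|t|}\Big)tZ',\qquad
|tZ'-Z|=\tfrac32|t|+\rho_1<\tfrac32.
\]
By \eqref{eq:beta}, $Z'=p_v-p_w$. So $\im(tZ'-Z)$ is congruent modulo $\pi$ to a
difference of two values of $\Theta$. By Lemma~\ref{lem:phase}, it lies within
$94\alpha|\im t|$ of a multiple of $\pi$. That multiple is $0$, because
$\frac32+94\alpha<\pi$. It follows that
\[
|\im(tZ')|\le94\alpha|\im t|.
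\]
By \eqref{eq:imp}, $|\im Z'|\le2\alpha|\im t|$. Since
$\im(tZ')=\re Z'\,\im t+\im Z'\,\re t$, we get $|\re Z'|\le96\alpha$. Thus
$|Z'|\le98\alpha=\frac75$, a contradiction.
\end{proof}

\subsection{Crossing the boundary circle}

\begin{proposition}\label{prop:holo}
The eigenvalues of $H(t)$ are holomorphic functions on $|t|<1$.
\end{proposition}

\begin{proof}
Small values of $\tau$ are good, by (II), Proposition~\ref{prop:real} and
Lemma~\ref{lem:rho}. Let $\tau$ be the largest good value, and suppose $\tau<1$.
It suffices to show that each Borel transform $\cP$ extends holomorphically to a
neighbourhood of $(t_*,0)$ whenever $|t_*|=\tau$, for then a larger value is
good. We do this by the majorant method for the Goursat problem (cf.\
\cite[\S5.1]{Hor}).

After a holomorphic change of basis near $t_*$, we have
$\cL=\diag(\cL_0,\cL_1)$, where $\cL_0(t_*)$ is nilpotent and $\cL_1$ is
invertible. Write $\cP=(f,g)$ accordingly. Then \eqref{eq:wave} becomes
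\[
\partial_tf=\cL_0\partial_\xi f+\Gamma_0\cP,\qquad
\partial_\xi g=\cL_1^{-1}\partial_tg+\Gamma_1\cP,\qquad g(t,0)=0,
\]
with $\Gamma_0(t),\Gamma_1(t)$ holomorphic near $t_*$. Choose $0<c\le1$ with
$c\|\cL_1(t_*)^{-1}\|\le1$. By nilpotency, we can then choose the norm on the
first block so that $\|\cL_0(t_*)\|\le c/4$. On pairs we use the sum of the two
norms.

Let $t_1$ be the point at a small distance $s$ from $t_*$ on the radius from $0$
to $t_*$. Give power series at $(t_1,0)$ the norm
\[
\Big\|\sum h_{jl}(t-t_1)^j\xi^l\Big\|_s
:=\sum\|h_{jl}\|\,\frac{j!\,l!}{(j+l)!}\,(2s)^j(cs)^l.
\]
Let $\partial_t^{-1}$ and $\partial_\xi^{-1}$ denote integration from $t_1$ and
from $0$. Checking on monomials, we find that the operators
\[
\partial_t^{-1}\partial_\xi,\qquad\partial_\xi^{-1}\partial_t,\qquad
\partial_t^{-1},\qquad\partial_\xi^{-1}
\]
have norms at most $2/c$, $c/2$, $2s$ and $cs$ respectively. Multiplication by a
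holomorphic matrix $h(t)$ has norm at most $\|h(t_*)\|+O(s)$.

The Taylor series of $\cP$ satisfies
$\cP=(f(t_1,\xi),0)+\mathcal T\cP$, where
\[
\mathcal T\cP=\big(\partial_t^{-1}(\partial_\xi\cL_0f+\Gamma_0\cP),\
\partial_\xi^{-1}(\cL_1^{-1}\partial_tg+\Gamma_1\cP)\big).
\]
For small $s$, the operator $\mathcal T$ has norm at most
$\frac12+O(s)\le\frac34$, and it does not lower total degree. So every
truncation of $\cP$ by total degree has norm at most $4\|f(t_1,\xi)\|_s$. This
is finite, because Lemma~\ref{lem:barrier} gives $\rho(t_1)\ge\frac32s>cs$.

Hence $\|\cP\|_s<\infty$, and the series converges for
$|t-t_1|/(2s)+|\xi|/(cs)<1$. This region contains $(t_*,0)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:disc}}

Admissibility is preserved by a slight dilation of $t$, so it is enough to treat
$|t|<1$. Suppose $X^\lambda(\ba(t_1))$ is not reduced, with $|t_1|<1$. By
Theorem~\ref{thm:mtv}, $t_1$ is not real.

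The Wronski map is a finite map of smooth varieties. So its branch locus is a
hypersurface, and a small loop around any smooth point of this hypersurface has
non-trivial monodromy. By adding small real polynomials of degree at most $5$ to
the $a_j(t)$, we can make arbitrary small complex changes to $\ba(t_1)$ and
$\ba'(t_1)$, and arbitrary small real changes to $\ba(0)$ and $\ba'(0)$. The
disc stays admissible. We may therefore assume the following.
\begin{enumerate}
\item[(i)] At $t_1$, the disc crosses the branch locus transversally at a smooth
point.
\item[(ii)] $\Lambda(\ba(0))$ and $\Lambda(\ba'(0))$ have simple spectrum.
\item[(iii)] The function $\sum_ja_j'(t)p_j$, with $p_j$ as in
Theorem~\ref{thm:bethe}, separates the points of the fibre at $t=0$.
\end{enumerate}
The function in (iii) then separates the fibre for all $t$ outside a discrete
set. By (i), some branch of it is not single-valued near $t_1$. Its values are
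eigenvalues of
\[
A(t):=\sum_ja_j'(t)A_j(\ba(t))=\sum_{j<l}s_{jl}\,\frac d{dt}\log(a_j-a_l).
\]

On the other hand, consider the admissible discs $\varepsilon\ba(t)$, for
$\varepsilon>0$. They have $H(t)=\varepsilon\Lambda(\ba'(t))+A(t)$. By
\eqref{eq:admissible}, property (I) holds for small $\varepsilon$. By (ii),
property (II) holds for large $\varepsilon$, and hence for all but finitely many
$\varepsilon$.

By Proposition~\ref{prop:holo}, for a sequence $\varepsilon\to0$ the
characteristic polynomial of $H(t)$ is a product of linear factors holomorphic
on $|t|<1$. The roots are uniformly bounded. By Montel's theorem, the
characteristic polynomial of $A(t)$ factors in the same way. So every branch of
an eigenvalue of $A(t)$ is single-valued, a contradiction. \qed

\subsection{Proofs of the sliding theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $a_j(t)=x_j+ty_j$. Since $|m_{jl}|\le1/20$, for $|t|\le5$ the sum in
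\eqref{eq:admissible} is
\[
\sum_{j<l}\frac{m_{jl}^2}{|1+tm_{jl}|^2}
\le\frac{16}9\cdot\frac1{400}<\frac1{70}\,.
\]
Theorem~\ref{thm:disc}, with $t=i$, shows that $X^\lambda(\ba)$ is reduced. So
the fibres form a covering space of $\{\cE\le1/400\}$. Scaling the imaginary
parts to zero is a deformation retraction of this set, and the statement about
monodromy follows by lifting it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slide}]
As above, by homotopy lifting and Theorem~\ref{thm:purbhoo} it is enough to
prove reducedness. We may assume $N\ge3$. In this proof put
$m_{jl}=(y_j-y_l)/\sin(x_j-x_l)$ and $E=\sum_{j<l}m_{jl}^2$. Relabel so that
$\sum_{j<N}m_{jN}^2\le2E/N$, and let
\[
u_j=x_j+ty_j,\qquad \tilde a_j(t)=\cot(u_j-u_N)\quad(j<N).
\]
A M\"obius transformation takes $\ba$ to
$\{\tilde a_1(i),\dots,\tilde a_{N-1}(i),\infty\}$, and $\Wr$ is equivariant
under such transformations \cite[Proposition 2.1]{Pur}. The leading coefficient
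of the Wronskian is a multiple of the Pl\"ucker coordinate that cuts out the
Schubert divisor at $\infty$. Hence $X(\ba)\cong X^\lambda(\tilde\ba(i))$ as
schemes, where $\lambda$ is $\Rect$ with its corner removed.

It remains to check that $\tilde\ba(t)$ is admissible. For $|t|\le5$ we have
$|t(y_j-y_l)|\le\frac14|\sin(x_j-x_l)|$, and so
\[
|\sin(u_j-u_l)|\ge\big(1-\tfrac14\cosh\tfrac14\big)|\sin(x_j-x_l)|
\ge0.74\,|\sin(x_j-x_l)|.
\]
Also
\[
\tilde a_j-\tilde a_l=\frac{\sin(u_l-u_j)}{\sin(u_j-u_N)\sin(u_l-u_N)}\,.
\]
Since $(\log\sin)''=-1/\sin^2$, the sum in \eqref{eq:admissible} is at most
\[
\frac1{0.74^2}\sum_{j<l<N}\big(m_{jl}^2+m_{jN}^2+m_{lN}^2\big)
\le\frac{3E}{0.74^2}<\frac1{70}\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:schubert}]
Again only reducedness needs proof, and the case $r\le2$ is classical. Speyer
\cite[Theorems 1.1, 1.2 and 1.4]{Spe} extends the family $X(\ba)$ to a finite
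flat family over $\overline M_{0,N}$, which is reduced over all real points. The
points over a nodal curve are obtained by assigning complementary partitions to
the two sides of each node, and solving the resulting Schubert problem on each
component.

For $u\in\CC^r$ with entries distinct modulo $\pi$, consider the $N$ points
$\cot(u_j+\varepsilon l)$, where $1\le l\le|\mu^j|$. They define a holomorphic
map to $\overline M_{0,N}$, which extends to $\varepsilon=0$. Let
$\delta(u,\varepsilon)$ be the discriminant of the pulled back family, in a
local trivialization near $u_j=x_j+iy_j$, $\varepsilon=0$.

For small real $\varepsilon\ne0$ the points are nearly real, so
$\delta(\cdot,\varepsilon)$ has no zeros in a fixed neighbourhood. The function
$\delta(\cdot,0)$ is not identically zero, because the space of all $u$ is
connected and the fibres over real $u$ are reduced. By Hurwitz's theorem,
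$\delta(\cdot,0)$ has no zeros in the neighbourhood. Counting the points of the
fibre at $\varepsilon=0$ now gives
\[
|\SYT(\Rect)|=\sum_{\nu^j\vdash|\mu^j|}
\Big|\bigcap_jX_{\nu^j}(a_j)\Big|\,\prod_j|\SYT(\nu^j)|.
\]
By Pieri's rule, the same identity holds when the points of each intersection
are counted with multiplicity. So all the multiplicities are $1$.
\end{proof}

\section{Branch points near the real locus}\label{sec:sharp}

\subsection{One complex root}

\begin{example}\label{ex:hook}
Let $\lambda=(N-1,1)$. A space $\langle z-c,f\rangle\in X^\lambda$ has Wronskian
$(z-c)f'-f$, so the points over a polynomial $g$ correspond to the distinct
roots $c$ of $g'$. For $g=(z^2-1)^M(z+a)$ we have
\[
g'=(z^2-1)^{M-1}\big((2M+1)z^2+2Maz-1\big).
\]
The last factor has a double root at $a=i\sqrt{2M+1}/M$. If the roots of $g$ at
$\pm1$ are separated slightly along the real axis, the double root persists at a
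nearby value of $a$. We obtain non-reduced fibres with energy arbitrarily close
to $4+2/M$. So the constant in Theorem~\ref{thm:main} cannot exceed $4$, even if
every slope is required to be small.
\end{example}

\subsection{A tridiagonal determinant}

To prove Theorem~\ref{thm:sharp} we move a whole cluster of roots. This leads to
a large spin Hamiltonian similar to the Lipkin model, whose branch points have
been observed to accumulate on the real axis \cite{Hei}.

Let $M$ be odd and $L=M+1$. Define $L\times L$ matrices, indexed by $0,\dots,M$,
as follows. Let $D$ be diagonal with entries $D_j$. Let $J$ be symmetric and
tridiagonal, with zero diagonal and $J_{j-1,j}=b_j$. Here
\[
D_j=M(M+1)-j(j+1),\qquad b_j=\frac{j(L^2-j^2)}{\sqrt{4j^2-1}}\,.
\]

\begin{lemma}\label{lem:det}
Let $\theta=4(\log L)/L$ and $\tau=\sinh\theta$. For large $M$, there is a real
number $\zeta$ with $\det(\tau D+iJ-\zeta)<0$.
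\end{lemma}

\begin{proof}
Put $h=L/(\log L)^{3/2}$ and $\zeta=Le^{-\theta}+(1+e^{-2\theta})h$. The leading
principal minors $Q_j$ of $\tau D+iJ-\zeta$ satisfy
\[
Q_{j+1}=(\tau D_j-\zeta)Q_j+b_j^2Q_{j-1},\qquad Q_0=1,\quad Q_{-1}=0.
\]
We compare $Q_{j+1}/Q_j$ with $u_j:=\frac12e^\theta D_j-h$, which is positive
for $j<M$ and equals $-h$ for $j=M$. All implied constants below are absolute.

Let $j_0=L/2$. For $j_0\le j\le M$, write $r=L-j$ and $v_j=b_j^2/u_{j-1}$. We
have
\[
D_{j-1}=r(L+j-1),\quad D_j+2L=r(L+j+1),\quad
b_j=\tfrac12r(L+j)\big(1+O(L^{-2})\big).
\]
It follows that
\begin{gather*}
v_j=\tfrac12e^{-\theta}(D_j+2L)+e^{-2\theta}h+\delta_j,\qquad
\delta_j=O\Big(\frac{r+h}L+\frac{h^2}{Lr}\Big),\\
\frac{v_j}{u_{j-1}}=e^{-2\theta}\Big(1+O\Big(\frac1L+\frac h{Lr}\Big)\Big).
\end{gather*}
In particular $\tau D_j-\zeta=u_j-v_j+\delta_j$. Define
\[
c_j=\frac{Q_j}{u_{j_0}\cdots u_{j-1}}\,,\qquad
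g_j=\frac{Q_{j+1}-u_jQ_j}{u_{j_0}\cdots u_{j-1}}\,.
\]
The recurrence becomes
\begin{equation}\label{eq:recur}
g_j=-\frac{v_j}{u_{j-1}}\,g_{j-1}+\delta_jc_j\quad(j_0<j\le M),\qquad
c_{j+1}=c_j+\frac{g_j}{u_j}\quad(j_0\le j<M).
\end{equation}

Let $j_1=\lfloor3L/4\rfloor$. For $j\le j_1$ we have $\tau D_j>\zeta$, so
$Q_0,\dots,Q_{j_1+1}$ are positive. Put $\sigma_j=c_{j+1}+e^{-2\theta}c_j$, and
rescale all the $Q_j$ by a positive constant so that $\sigma_{j_0}=1$. For
$j_0<j\le j_1$ we have $v_j/u_j=e^{-2\theta}+O(1/L)$, and \eqref{eq:recur} gives
$\sigma_j=\sigma_{j-1}(1+O(1/L))$. So in this range $\sigma_j$ is bounded above
and below by positive constants. In particular $c_j=O(1)$ for
$j_0\le j\le j_1+1$, and $g_{j_0}=O(L^2)$.

Let $\gamma=\max(1,|c_{j_0}|,\dots,|c_M|)$. The relative errors in $v_j/u_{j-1}$
have bounded sum, and $e^{-2\theta(j_1-j_0)}=O(L^{-2})$. Iterating
\eqref{eq:recur}, we find for $j_1\le j\le M$ that
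\[
g_j=O\Big(1+\gamma\sum_{j_0<l\le j}e^{-2\theta(j-l)}|\delta_l|\Big)
=\gamma\,O\Big(\frac r{\log L}+\frac L{\log^2L}\Big).
\]
For $j<M$, the number $u_j$ is comparable to $Lr$. Therefore
\[
\sum_{j_1\le j<M}|c_{j+1}-c_j|=O(\gamma/\log L).
\]
It follows that $\gamma=O(1)$, and that $c_M=\frac12\sigma_{j_1}+o(1)$ is
bounded below by a positive constant. Finally, $Q_L$ is a positive multiple of
\[
g_M+u_Mc_M=O(L/\log^2L)-hc_M,
\]
which is negative for large $L$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}}

Let $N=|\lambda|$, and let $\tau$ be as in Lemma~\ref{lem:det}. Consider the
roots
\[
-1+\varepsilon j,\quad t+\varepsilon j,\quad 1+\varepsilon j\quad(1\le j\le M),
\qquad l/\varepsilon\quad(1\le l\le N-3M).
\]
Let $t$ range over a thin convex neighbourhood $\mathcal O$ of the segment
$[0,i\tau]$. For large $M$ and small $\varepsilon>0$, all slopes are at most
$5(\log M)/M$ in absolute value.

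Suppose all these fibres are reduced. By Theorem~\ref{thm:bethe}, the
eigenvalues on the Specht module of $\sum A_j$, summed over the middle cluster,
are then holomorphic on $\mathcal O$. Let $\varepsilon\to0$. By Montel's
theorem, the same holds for the eigenvalues of
\begin{equation}\label{eq:limit}
\frac{\Omega_{12}}{t+1}+\frac{\Omega_{23}}{t-1}
=\frac{(\Omega_{12}-\Omega_{23})-t(\Omega_{12}+\Omega_{23})}{1-t^2}\,,
\end{equation}
where $\Omega_{ab}$ is the sum of the transpositions between clusters $a$ and
$b$.

The restriction of the Specht module to $\mathfrak S_{3M}$ contains the module
of shape $(2M,M)$. The vectors in the latter that are symmetric in each cluster
form a subspace invariant under \eqref{eq:limit}. By Schur--Weyl duality, this
is the space of $\mathrm{SL}_2$-invariants in the tensor product of four
representations of spin $M/2$. In terms of the spin operators,
$\Omega_{ab}=2\bS_a\cdot\bS_b+M^2/2$.

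This space has an orthonormal basis indexed by the total spin $j=0,\dots,M$ of
the first and third factors. The operator $\Omega_{12}+\Omega_{23}+\Omega_{13}$
is scalar on it, so $\Omega_{12}+\Omega_{23}$ is $D$ plus a scalar. Since
$\sum_a\bS_a$ annihilates invariants, we also have
\[
\Omega_{12}-\Omega_{23}=(\bS_1-\bS_3)\cdot(\bS_2-\bS_4).
\]
By the Clebsch--Gordan formulas, $S_1^z-S_3^z$ changes $j$ by exactly one. Its
matrix element between $|j,m\rangle$ and $|j-1,m\rangle$ is
$\sqrt{(j^2-m^2)(L^2-j^2)/(4j^2-1)}$. By rotation invariance, the $(j-1,j)$
entry of $\Omega_{12}-\Omega_{23}$ is, up to sign,
\[
\frac3{\sqrt{4j^2-1}}\sum_{|m|<j}\frac{(j^2-m^2)(L^2-j^2)}{4j^2-1}=b_j.
\]
After adjusting the signs of the basis vectors, $\Omega_{12}-\Omega_{23}=J$. We
conclude that the eigenvalues $E_1(t),\dots,E_L(t)$ of $J-tD$ are holomorphic on
$\mathcal O$.

For real $s$, the numbers $iE_\nu(is)$ are the eigenvalues of $sD+iJ$, whose
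characteristic polynomial is real. Since $L$ is even and all $b_j\ne0$, the
eigenvalues of $J$ are real, distinct and non-zero. So for small $s$ the numbers
$iE_\nu(is)$ form $L/2$ conjugate pairs. By analyticity, the same pairing holds
for all $s\in[0,\tau]$. Then $\det(\tau D+iJ-\zeta)\ge0$ for every real $\zeta$,
contradicting Lemma~\ref{lem:det}. \qed

\end{document}
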